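\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\Dir}{\mathrm{Dir}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Fundamental solution for generalized Rockland operators]{A short construction of the fundamental solution for generalized Rockland operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biagi and Bramanti proved that a class of higher-order operators built on homogeneous H\"ormander vector fields in $\R^n$ has a global homogeneous fundamental solution, and estimated all its derivatives along the fields. We give a short proof of their theorems. The fundamental solution is written as an integral of the dilates of one smooth kernel, and this kernel is bounded by measuring the intersection of a Euclidean ball with a linear subspace. The proof needs no saturation theorem and none of the volume estimates of Nagel, Stein, Wainger and S\'anchez-Calle. It also gives a global pointwise bound for derivatives of every order, including the critical and the lower ones.
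\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Second order operators}\smallskip

\noindent A sum of squares of vector fields whose brackets span every tangent space is hypoelliptic \cite{Hor}. The local size of the associated kernels is governed by the control distance and the volume of its balls \cite{RS,NSW,SC}. Global results require some symmetry. Folland \cite{Fo75} constructed a global fundamental solution when the operator is homogeneous and left-invariant on a homogeneous group. Biagi and Bonfiglioli \cite{BBo} removed left invariance for sums of squares. They lift the operator to a group, following \cite{Fo77}, and integrate Folland's kernel in the added variables. The resulting function was estimated in \cite{BBB}.
\medskip

\noindent\textbf{Higher-order operators}\smallskip

\noindent The homogeneous, left-invariant, hypoelliptic operators on a homogeneous group are called Rockland operators (see \cite{HN,FR}). Folland's theorem applies to them whatever their order, provided that the transpose is hypoelliptic and the degree is less than the homogeneous dimension. Biagi and Bramanti \cite{BB} extended the results of \cite{BBo,BBB} to operators which become Rockland operators after lifting. An example is $\partial_{1}^4+(x_1^k\partial_{2})^4$ in $\R^2$. Our purpose is to give a simpler proof of their results.
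\medskip

\noindent\textbf{Setting and main results}\smallskip

\noindent We work under the hypotheses of \cite{BB}.
\smallskip

\noindent\textbf{Assumption (H).} The space $\R^n$ carries dilations
$\delta_s x=(s^{\sigma_1}x_1,\dots,s^{\sigma_n}x_n)$, $s>0$, with integer exponents $1=\sigma_1\le\dots\le\sigma_n$. The smooth real vector fields $X_1,\dots,X_m$ are linearly independent over $\R$, satisfy H\"ormander's condition at $0$, and are homogeneous of integer degrees $\nu_i\geq1$, that is,
$X_i(u\circ\delta_s)=s^{\nu_i}(X_iu)\circ\delta_s$.
\smallskip

Put $q=\sum\sigma_i$ and $|x|_\delta=\sum|x_i|^{1/\sigma_i}$. For $I=(i_1,\dots,i_k)$ let $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=\nu_{i_1}+\dots+\nu_{i_k}$. The Lie algebra $\mathfrak g$ generated by the $X_i$ is finite-dimensional and nilpotent (Section \ref{sec:fields}). Let $\G$ be its simply connected Lie group, and let $\widetilde Y$ be the left-invariant field on $\G$ corresponding to $Y\in\mathfrak g$. Given an integer $\nu\ge1$ and real constants $c_I$, set
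\[
\LL=\sum_{|I|=\nu}c_IX_I,\qquad \wL=\sum_{|I|=\nu}c_I\widetilde X_I .
\]

\begin{definition}[\cite{BB}]
$\LL$ is a \emph{generalized Rockland operator} if $\wL$ is hypoelliptic on $\G$.
\end{definition}

The lifting group of \cite{BB} is $\G$ in particular coordinates, so this is the formal definition given there. We also allow $\dim\G=n$. The transpose $\LL^*$ is always written by replacing each $X_I$ with $(-1)^kX_{i_k}\cdots X_{i_1}$, so that its lift is $\wL^*$.

\begin{theorem}[Hypoellipticity and Liouville property]\label{thm:hypo}
Let $\LL$ be a generalized Rockland operator. Then
\begin{itemize}
\item[(i)] $\LL$ is hypoelliptic;
\item[(ii)] every tempered solution of $\LL u=0$ is a polynomial. In particular, bounded solutions are constant.
\end{itemize}
\end{theorem}

\begin{theorem}[Fundamental solution]\label{thm:main}
Let $\LL$ and $\LL^*$ be generalized Rockland operators, with $\nu<q$. There is a function $\Gamma(x,y)$ with the following properties.
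\begin{itemize}
\item[(a)] $\Gamma$ is locally integrable on $\R^{2n}$, and in each variable for every value of the other.
\item[(b)] $\int\Gamma(x,y)\LL^*\varphi(x)\,dx=-\varphi(y)$ for all $\varphi\in C_0^\infty(\R^n)$ and $y\in\R^n$.
\item[(c)] For $\varphi\in C_0^\infty(\R^n)$, the function $u(x)=\int\Gamma(x,y)\varphi(y)\,dy$ is smooth and $\LL u=-\varphi$.
\item[(I)] $\Gamma$ is smooth off the diagonal.
\item[(II)] $\Gamma(\delta_\lambda x,\delta_\lambda y)=\lambda^{\nu-q}\Gamma(x,y)$ for $x\ne y$ and $\lambda>0$.
\item[(III)] For each $y$, $\Gamma(x,y)\to0$ as $|x|\to\infty$.
\item[(IV)] Properties \textup{(b)} and \textup{(III)} determine $\Gamma(\cdot,y)\in L^1_{\rm loc}(\R^n)$ for every $y$.
\item[(V)] The fundamental solution of $\LL^*$ is $\Gamma^*(x,y)=\Gamma(y,x)$. In particular, $\Gamma$ is symmetric if $\LL^*=\LL$.
\end{itemize}
\end{theorem}

Let $d$ be the weighted control distance of the $X_i$ (Section \ref{sec:fields}), and let $B(x,t)$ denote its open balls. A \emph{derivative of weight $r$} is a product $Z$ of fields $X_i^x$ and $X_i^y$, acting on $x$ and on $y$ respectively, whose degrees add up to $r$. For $r=0$ it is the identity.

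\begin{theorem}[Pointwise estimates]\label{thm:est}
In the situation of Theorem \ref{thm:main}, let $Z$ be a derivative of weight $r\geq0$. For all $x\neq y$, writing $d=d(x,y)$, we have
\begin{equation}\label{eq:est}
|Z\Gamma(x,y)|\le C\,\frac{d^{\,\nu-r}}{|B(x,d)|}\int_1^{2+|x|_\delta/d}t^{\nu-n-r-1}\,dt ,
\end{equation}
with $C$ independent of $x,y$. Also, $Z\Gamma(x,y)\to0$ when one point tends to infinity and the other is fixed. In particular:
\begin{itemize}
\item[(1)] if $r>\nu-n$, then $|Z\Gamma(x,y)|\le C d^{\,\nu-r}/|B(x,d)|$ for all $x\ne y$;
\item[(2)] if $r=\nu-n$ and $E\subset\R^n$ is compact, there is $R_0=R_0(E)$ such that
\[
|Z\Gamma(x,y)|\le C\,\frac{d^{\,n}}{|B(x,d)|}\log\frac{R_0}{d}\qquad\text{for all }x\neq y\text{ in }E.
\]
\end{itemize}
\end{theorem}

These statements contain the four theorems of the introduction of \cite{BB}, with two small additions. In (c), the integral is smooth itself, and not only after a change on a null set. The estimate \eqref{eq:est} is global when $r=\nu-n$, and it also covers $r<\nu-n$.
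\medskip

\noindent\textbf{Method and comparison with earlier work}\smallskip

\noindent The proof in \cite{BB} uses global product coordinates on $\G$ and the saturation theorem of \cite{BBo}. Checking the hypotheses of that theorem takes an induction on the coefficients of $\wL^*-\LL^*$ and a study of the integrability of Folland's kernel along the fibres. Smoothness, decay and derivative formulas need further arguments. The pointwise estimates are then obtained as in \cite{BBB}, from the theorems on volumes of balls and of fibres in \cite{NSW,SC}.

We cut Folland's kernel into scales before carrying it to $\R^n$. Then only test functions on $\G$ have to be transferred, and the outcome is the formula
\[
\Gamma(x,y)=\int_0^\infty s^{q-\nu-1}K(\delta_sx,\delta_sy)\,ds ,
\]
where $K$ is smooth, bounded, and zero for $d(x,y)\ge1$. Homogeneity, smoothness and decay can be read off from it. For the estimates, we use the fact that the isotropy groups of the action of $\G$ on $\R^n$ are linear subspaces in exponential coordinates. They move with the point, but they all meet a Euclidean ball centred at $0$ in sets of the same measure. This observation replaces the volume theorems. Apart from textbook material (basic Lie theory, Chow's theorem, the coarea formula, the closed graph theorem), the proofs use only Folland's theorem on the group, which is also the starting point of \cite{BB}.

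Several ingredients have precedents. Integration along the fibres comes from \cite{BBo}, and in local form from \cite{RS}. The action of $\G$ appears in \cite{Fo77}; see also \cite{NRS}. Galeotti \cite{Ga} describes the saturation method through this action, and computes the Jacobian that we call $\Lambda$. It is comparable to the Nagel--Stein--Wainger polynomial at radius $1$. Dziuba\'nski and Sikora \cite{DS} transfer kernels from $\G$ in the manner of Coifman and Weiss \cite{CW}. For sums of squares, they bound the volume of a ball by comparison with the mass of a positive kernel, as we do in (K5) below. Writing a singular kernel as a superposition of rescaled smooth kernels is a standard device; see for instance \cite{DeS,St}. Our proof of hypoellipticity is that of \cite{BB} without coordinates. The Liouville property of homogeneous hypoelliptic operators is due to Geller \cite{Ge} on groups and to Luo \cite{Luo} in general; we include the scaling argument for completeness.
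\medskip

\noindent\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes notation and recalls the facts we use. Section \ref{sec:proofs} introduces the action of $\G$ and proves the three theorems in order. It ends with a remark on heat-type operators.

\section{Preliminaries and known results}\label{sec:prelim}

\subsection{Homogeneous vector fields and the control distance}\label{sec:fields}

A smooth $\delta_s$-homogeneous function is a polynomial. It is constant if its degree is $0$, and zero if its degree is negative. The $i$-th coefficient of a field of degree $w\geq1$ has degree $\sigma_i-w$, so it is a polynomial in $x_1,\dots,x_{i-1}$, and the field vanishes if $w>\sigma_n$. Since degrees add under brackets, $\mathfrak g$ is finite-dimensional, graded and nilpotent. Its elements are divergence free. Their integral curves, found by $n$ successive integrations, are polynomial in time. Hence their flows are complete and preserve Lebesgue measure, and $X_i^*=-X_i$.

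Fix a basis $Y_1,\dots,Y_N$ of $\mathfrak g$, with $Y_j$ homogeneous of degree $w_j\ge1$, and put $Q=\sum w_j$. Let $A(x)$ be the $n\times N$ matrix with columns $Y_j(x)$, and let
\[
\Lambda(x)=\sqrt{\det A(x)A(x)^T}.
\]

\begin{lemma}\label{lem:Lambda}
We have $q\le Q$, and there is $c>0$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(x)\ge c,\qquad \Lambda(\delta_sx)\ge s^{q-n}\Lambda(x)\qquad(x\in\R^n,\ 0<s\le1).
\end{equation}
In particular, $A(x)$ has rank $n$ at every point.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\Lambda^2$ is the sum of the squares of the $n\times n$ minors of $A$. The minor with columns $j_1,\dots,j_n$ is homogeneous of degree $q-(w_{j_1}+\dots+w_{j_n})\le q-n$. This gives the second inequality. By (H), some minor is nonzero at $0$. That minor has degree $0$ and is a nonzero constant, which gives the other claims.
\end{proof}

The distance $d(x,y)$ is the infimum of the $t>0$ for which an absolutely continuous curve $\gamma:[0,1]\to\R^n$ joins $x$ to $y$ and satisfies
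\begin{equation}\label{eq:control}
\gamma'=\sum_i a_i\,X_i(\gamma)\quad\text{a.e.},\qquad a_i\text{ measurable},\quad |a_i|\le t^{\nu_i}.
\end{equation}
By Chow's theorem, $d$ is a finite distance which induces the Euclidean topology. (See \cite[Chap.~1]{BrB} for the distance $d_1$ with all weights equal to $1$; at small distances $d_1\le d\le d_1^{1/\max\nu_i}$.) Dilating curves gives
\[
d(\delta_sx,\delta_sy)=s\,d(x,y),\qquad |B(\delta_sx,st)|=s^q|B(x,t)|.
\]
Thus $d(0,x)$ is comparable to $|x|_\delta$, and $d$-balls are bounded.

\subsection{Homogeneous groups and Folland's theorem}

We identify $\G$ with $\mathfrak g$ by the exponential map, and $\mathfrak g$ with Euclidean $\R^N$ by the basis $(Y_j)$. The identity is $0$ and $g^{-1}=-g$. The maps $D_sg=(s^{w_j}g_j)_j$ are automorphisms. We write $\check f(g)=f(g^{-1})$. Recall that Lebesgue measure in exponential coordinates is a bi-invariant Haar measure on every simply connected nilpotent group \cite[Chap.~1]{FR}.

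The facts about $d$ also apply to the control distance of the fields $\widetilde X_i$ on $\G$. Its unit ball $U$ centred at $0$ is therefore a bounded open neighbourhood of $0$.

\begin{theorem}[Folland {\cite[Thm.~2.1 and the remark after it]{Fo75}}]\label{thm:Folland}
Let $L$ be a left-invariant differential operator on $\G$, homogeneous of degree $\nu\in(0,Q)$, with $L$ and $L^*$ hypoelliptic. There is a unique $\Gamma_0\in C^\infty(\G\setminus\{0\})$, homogeneous of degree $\nu-Q$ and hence locally integrable, such that $L\Gamma_0=-\Dir$, where $\Dir$ is the Dirac mass at $0$. The corresponding function for $L^*$ is $\check\Gamma_0$.
\end{theorem}

\section{Properties of generalized Rockland operators}\label{sec:proofs}

\subsection{Lifting as a group action}

A finite-dimensional Lie algebra of complete vector fields integrates to a smooth right action of its simply connected group \cite[Thm.~20.16]{Lee}. In our case, $y\cdot g$ is the point reached from $y$ at time $1$ along the field $g\in\mathfrak g$. The action preserves Lebesgue measure. With $\pi_y(g)=y\cdot g$, we have
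\begin{equation}\label{eq:lift}
\widetilde Y(u\circ\pi_y)=(Yu)\circ\pi_y\quad(Y\in\mathfrak g),\qquad
\delta_s(y\cdot g)=\delta_sy\cdot D_sg .
\end{equation}
The first identity follows by differentiating $u(y\cdot g\exp(tY))$ at $t=0$. The second holds because $\delta_s$ carries the field $g$ to the field $D_sg$.

\begin{lemma}\label{lem:action}
For all $x,y\in\R^n$:
\begin{itemize}
\item[(i)] $\pi_y$ is a surjective submersion, and its differential at $g$ has matrix $A(y\cdot g)$ in the frame $(\widetilde Y_j)$;
\item[(ii)] the isotropy group $H_x=\{h:x\cdot h=x\}$ is the linear subspace $\ker A(x)$, of dimension $p=N-n$;
\item[(iii)] $B(y,1)=y\cdot U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix is given by \eqref{eq:lift}, and it has rank $n$. So all orbits are open, and there is only one because $\R^n$ is connected.

(ii) If $x\cdot h=x$, the integral curve of $h$ through $x$ is periodic and polynomial, hence constant. Thus the field $h$ vanishes at $x$, which means $A(x)h=0$. The converse is clear.

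(iii) Given bounded controls $a_i$, solve $\widetilde\gamma'=\sum a_i\widetilde X_i(\widetilde\gamma)$, $\widetilde\gamma(0)=0$. By left invariance the solution exists on all of $[0,1]$. By \eqref{eq:lift}, $y\cdot\widetilde\gamma$ is the unique solution of \eqref{eq:control} which starts at $y$ and has the same controls.
\end{proof}

\subsection{Hypoellipticity}

\begin{proof}[Proof of Theorem \ref{thm:hypo}\textup{(i)}]
In suitable local coordinates, the surjective submersion $\pi_0$ is a projection. Hence $u\circ\pi_0$ is defined for a distribution $u$ on an open subset of $\R^n$, depends continuously on $u$, and is smooth only if $u$ is. By \eqref{eq:lift} and density, $\wL(u\circ\pi_0)=(\LL u)\circ\pi_0$. If $\LL u$ is smooth, then so is $u\circ\pi_0$, and therefore so is $u$.
\end{proof}

\subsection{The Liouville property}

\begin{proof}[Proof of Theorem \ref{thm:hypo}\textup{(ii)}]
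Let $\Omega$ be the Euclidean unit ball, and for $v\in\mathcal D'(\Omega)$ put
\[
\|v\|_{-k}=\sup\{|\langle v,\varphi\rangle|:\varphi\in C_0^\infty(\Omega),\ \|\varphi\|_{C^k}\le1\}.
\]
As $u$ is tempered, there are $k,M$ with $\|u\circ\delta_\lambda\|_{-k}\le C\lambda^M$ for $\lambda\geq1$. The solutions of $\LL v=0$ in $\Omega$ with $\|v\|_{-k}<\infty$ form a Banach space. By (i) it is contained in $C^\infty(\Omega)$, and by the closed graph theorem the inclusion is continuous. So $|\partial^\alpha v(z)|\le C_\alpha\|v\|_{-k}$ for $|z|\le1/2$. Fix $x$ and take $v=u\circ\delta_\lambda$, $z=\delta_{1/\lambda}x$, with $\lambda$ large. We get
$|\partial^\alpha u(x)|\le C_\alpha'\lambda^{M-\sum\sigma_i\alpha_i}$.
Letting $\lambda\to\infty$ shows that $\partial^\alpha u=0$ whenever $|\alpha|>M$.
\end{proof}

\subsection{The fundamental solution and its estimates}

Let $dh$ be the Euclidean $p$-dimensional measure on the subspace $H_x$, and let $\omega>0$ be the measure of its unit ball. If $p=0$, then $dh$ is the unit mass and $\omega=1$. For $f\in C_0^\infty(\G)$ define
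\begin{equation}\label{eq:K}
K_f(x,y)=\frac1{\Lambda(x)}\int_{H_x}f(gh)\,dh,\qquad\text{where } y\cdot g=x .
\end{equation}
The admissible $g$ form one coset $gH_x=\pi_y^{-1}(x)$, and $dh$ is a Haar measure on $H_x$. So the choice of $g$ does not matter. Note that $K_f(\cdot,y)$ is supported in the compact set $y\cdot\supp f$.

\begin{proposition}\label{prop:K}
The kernel $K_f$ is smooth on $\R^{2n}$, and the following hold.
\begin{itemize}
\item[(K1)] For continuous $u$, $y\in\R^n$ and $s>0$,
\[
s^q\int_{\R^n} K_f(\delta_sx,\delta_sy)\,u(x)\,dx=s^Q\int_\G f(D_sg)\,u(y\cdot g)\,dg .
\]
\item[(K2)] $K_f(y,x)=K_{\check f}(x,y)$. The integral of $|K_f|$ in either variable is at most $\|f\|_{L^1}$.
\item[(K3)] For every derivative $Z$ there is $f_Z\in C_0^\infty(\G)$, supported in $\supp f$, with $ZK_f=K_{f_Z}$.
\item[(K4)] $|K_f(x,y)|\le C_f/\Lambda(x)$; in particular, $K_f$ is bounded. If $\supp f\subset U$, then $K_f(x,y)=0$ for $d(x,y)\geq1$.
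\item[(K5)] $|B(x,1)|\le C\Lambda(x)$ for all $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Locally we can choose $g$ in \eqref{eq:K} to be smooth in $(x,y)$, by the implicit function theorem. We can also choose an orthonormal basis of $H_x$ which is smooth in $x$, since $A$ has constant rank. Then \eqref{eq:K} becomes an integral over $\R^p$ of a smooth function with locally uniformly compact support. Hence $K_f$ is smooth.

(K1) Give $\G$ the left-invariant Riemannian metric in which the $\widetilde Y_j$ are orthonormal. The Riemannian measures of $\G$ and $H_x$ are left-invariant, and the metric is the Euclidean one at $0$. So these measures are $dg$ and $dh$. Left translation by $g$ maps $H_x$ isometrically onto the fibre $\pi_y^{-1}(x)$. On that fibre the Jacobian of $\pi_y$ equals $\Lambda(x)$, by Lemma \ref{lem:action}(i). Thus (K1) for $s=1$ is the coarea formula for $\pi_y$. For general $s$, apply this case to $\delta_sy$ and $u\circ\delta_{1/s}$, use \eqref{eq:lift}, and change variables.

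(K2) Let $u,v\in C_0^\infty(\R^n)$. As the action preserves measure,
\[
\iint f(g)\,u(y\cdot g)\,v(y)\,dy\,dg=\iint \check f(g)\,u(x)\,v(x\cdot g)\,dx\,dg .
\]
By (K1), this says that $K_f(x,y)=K_{\check f}(y,x)$. The coarea formula for $|f|$ bounds the integral in $x$, and symmetry then bounds the integral in $y$.

(K3) Apply (K1) with $s=1$ to $X_iu$, use \eqref{eq:lift}, and integrate by parts on both sides. This gives $X_i^xK_f=K_{\widetilde X_if}$. By (K2), $X_i^yK_f=K_{(\widetilde X_i\check f)^\vee}$. Both operations on $f$ preserve its support, and we iterate.

(K4) Let $S=\supp f$. If $K_f(x,y)\neq0$, we can take $g\in S$ in \eqref{eq:K}. Then $f(gh)=0$ unless $h\in S^{-1}S$, a set contained in some Euclidean ball $\{|h|\le R\}$. Since $H_x$ is a linear subspace,
\[
|K_f(x,y)|\le \omega R^p\sup|f|\,/\Lambda(x).
\]
Boundedness follows from \eqref{eq:Lambda}, and the support statement from Lemma \ref{lem:action}(iii).

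(K5) Choose $f\ge0$ with $f(gh)=1$ for all $g\in U$ and $|h|\le1$. If $d(x,y)<1$, we can take $g\in U$ in \eqref{eq:K}, and so $K_f(x,y)\ge\omega/\Lambda(x)$. Integrating over $y\in B(x,1)$ and using (K2), we obtain $\omega|B(x,1)|/\Lambda(x)\le\|f\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\nu<q\le Q$, Theorem \ref{thm:Folland} provides $\Gamma_0$ for $\wL$. Fix an even function $\chi\in C_0^\infty(U)$, equal to $1$ near $0$, and put
\[
\eta(g)=-\partial_s\big[\chi(D_sg)\big]_{s=1},\qquad f=\eta\,\Gamma_0 .
\]
The function $\eta$ is even and vanishes near $0$, so $f\in C_0^\infty(U)$. Moreover,
$s^{Q-\nu-1}f(D_sg)=-\partial_s[\chi(D_sg)]\,\Gamma_0(g)$. Hence, for $\varepsilon>0$ and $g\ne0$,
\begin{equation}\label{eq:P}
\int_\varepsilon^\infty s^{Q-\nu-1}f(D_sg)\,ds=\chi(D_\varepsilon g)\,\Gamma_0(g)=:P_\varepsilon(g).
\end{equation}
We define, for $x\neq y$,
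\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\int_0^\infty s^{q-\nu-1}K_f(\delta_sx,\delta_sy)\,ds .
\end{equation}

\emph{Proof of \textup{(I)}, \textup{(II)}, \textup{(III)}.}
The exponent $q-\nu-1$ is a nonnegative integer, so the integrand is smooth on $[0,\infty)\times\R^{2n}$. By (K4), it vanishes for $s\ge1/d(x,y)$. This proves (I) and allows differentiation under the integral sign. The substitution $s\mapsto s/\lambda$ proves (II). If $Z$ has weight $r$, then (K3), (K4) and \eqref{eq:Lambda} give
\begin{equation}\label{eq:basic}
|Z\Gamma(x,y)|\le C\int_0^{1/d(x,y)}\frac{s^{q-\nu+r-1}}{\Lambda(\delta_sx)}\,ds\le C'\,d(x,y)^{\nu-q-r}.
\end{equation}
The case $r=0$ yields (III).
\smallskip

\emph{Proof of \textup{(a)}.}
Split \eqref{eq:Gamma} as $\Gamma=S_\varepsilon+\Gamma_\varepsilon$, the integrals over $(0,\varepsilon)$ and $(\varepsilon,\infty)$. The function $S_\varepsilon$ is smooth on $\R^{2n}$, and $|S_\varepsilon|\le C\varepsilon^{q-\nu}$. By (K2), the integral of $|\Gamma_\varepsilon|$ in either variable is at most
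\[
\|f\|_{L^1}\int_\varepsilon^\infty s^{-\nu-1}\,ds<\infty .
\]
This proves (a). It also justifies Fubini's theorem in the next two steps.
\smallskip

\emph{Proof of \textup{(b)}.}
Since $\chi=1$ near $0$, we have $\wL P_1=-\Dir+\rho$ with $\rho\in C_0^\infty(\G)$. As $P_\varepsilon=\varepsilon^{Q-\nu}P_1\circ D_\varepsilon$, it follows that
\[
\wL P_\varepsilon=-\Dir+\varepsilon^Q\rho\circ D_\varepsilon .
\]
The distribution $P_\varepsilon$ has compact support, so it can be tested against any smooth function. We use (K1) and \eqref{eq:P}, then \eqref{eq:lift}, and then (K1) again:
\begin{align*}
\int\Gamma_\varepsilon(x,y)\,\LL^*\varphi(x)\,dx
&=\int P_\varepsilon(g)\,(\LL^*\varphi)(y\cdot g)\,dg
=\langle\wL P_\varepsilon,\varphi\circ\pi_y\rangle\\
&=-\varphi(y)+\varepsilon^q\int K_\rho(\delta_\varepsilon x,\delta_\varepsilon y)\,\varphi(x)\,dx .
\end{align*}
The last term is $O(\varepsilon^q)$ because $K_\rho$ is bounded. Also $\Gamma_\varepsilon\to\Gamma$ uniformly off the diagonal. Letting $\varepsilon\to0$ proves (b).
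\smallskip

\emph{Proof of \textup{(c)}.}
By (K1), (K2) and \eqref{eq:P},
\[
u(x)=\int S_1(x,y)\,\varphi(y)\,dy+\int P_1(g)\,\varphi(x\cdot g^{-1})\,dg .
\]
Both terms are smooth, since $S_1$ is smooth and $P_1$ is integrable with compact support. By (a) and (b), $\int u\,\LL^*\psi=-\int\varphi\psi$ for every test function $\psi$. Thus $\LL u=-\varphi$.
\smallskip

\emph{Proof of \textup{(IV)}.}
Fix $y$. The difference of two locally integrable functions satisfying (b) and (III) solves $\LL v=0$ and vanishes at infinity, so it is tempered. By Theorem \ref{thm:hypo}(ii) it is a polynomial, and this polynomial is $0$.
\smallskip

\emph{Proof of \textup{(V)}.}
The same construction for $\LL^*$ starts from $\check\Gamma_0$. Since $\eta$ is even, it replaces $f$ with $\check f$. By (K2) it produces $\Gamma(y,x)$. The symmetry for $\LL^*=\LL$ follows from (IV) and (I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
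The decay of $Z\Gamma$ follows from \eqref{eq:basic}. Both sides of \eqref{eq:est} are jointly homogeneous of degree $\nu-q-r$, so we may assume $d(x,y)=1$. Put $T=2+|x|_\delta$. By \eqref{eq:Lambda},
\[
\frac{\Lambda(x)}{\Lambda(\delta_sx)}\le s^{n-q}
\qquad\text{and}\qquad
\frac{\Lambda(x)}{\Lambda(\delta_sx)}\le\frac{T^{q-n}\Lambda(\delta_{1/T}x)}{c}\le CT^{q-n}
\]
for $0<s\le1$. In the last step we used that $\delta_{1/T}x$ lies in the compact set $\{|z|_\delta\le1\}$. Insert the first bound in \eqref{eq:basic} for $s>1/T$, and the second for $s\le1/T$. With (K5), we obtain
\begin{align*}
|B(x,1)|\,|Z\Gamma(x,y)|
&\le C\int_{1/T}^1s^{n-\nu+r-1}\,ds+CT^{q-n}\int_0^{1/T}s^{q-\nu+r-1}\,ds\\
&\le C\int_1^Tt^{\nu-n-r-1}\,dt+CT^{\nu-n-r}.
\end{align*}
The last term is at most a constant times $\int_{T/2}^Tt^{\nu-n-r-1}\,dt$, and $T/2\ge1$. This proves \eqref{eq:est}.

If $r>\nu-n$, the integral in \eqref{eq:est} is at most $1$, which gives (1). If $r=\nu-n$, it equals $\log\big((2d+|x|_\delta)/d\big)$. This gives (2) for any $R_0>\max_{x,y\in E}\big(2d(x,y)+|x|_\delta\big)$.
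\end{proof}

\subsection{Heat-type operators}

\begin{remark}
The extension to $\LL\pm\partial_t$ given in \cite{BB} follows from these theorems in the same way as there. Give $t$ the weight $\nu$. After reordering the coordinates, the fields $X_1,\dots,X_m,\partial_t$ satisfy (H) in $\R^{n+1}$, with group $\G\times\R$ and homogeneous dimension $q+\nu>\nu$. If $\wL$ is hypoelliptic, formally self-adjoint and nonnegative, then both $\wL+\partial_t$ and $\wL-\partial_t$ are hypoelliptic \cite[Lem.~4.2.11]{FR}. Hence Theorems \ref{thm:hypo}, \ref{thm:main} and \ref{thm:est} apply to $\LL\pm\partial_t$, with $n+1$ and $q+\nu$ in place of $n$ and $q$.
\end{remark}

\end{document}
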